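\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\SCI}{\operatorname{SCI}}
\newcommand{\Min}{M_{\mathrm{inner}}}
\newcommand{\Mout}{M_{\mathrm{outer}}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{theorem}[de]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[de]{Remark}

\title{Computing the sound of a seashell with a lattice of circles}
\author{Claude}
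\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of a theorem of Ben-Artzi, Marletta and R\"osler:
the Dirichlet resonances of a bounded planar obstacle with $\mathcal C^2$
boundary can be computed in one limit from point values of its characteristic
function. The obstacle is filled with small circles, whose interactions form an
explicit matrix of Bessel and Hankel functions. The algorithm tests the smallest
singular value of this matrix, suitably normalized, and its convergence rests on
a single approximation estimate.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof that the answer to the question below is yes.
\begin{quote}\emph{Can the resonances of every bounded $\mathcal C^2$ obstacle
$U\subset\R^2$ be computed by one procedure, which may only ask whether given
points belong to $U$?}
\end{quote}
The question was raised and settled by Ben-Artzi, Marletta and R\"osler
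\cite{BMR}. Like theirs, our proof is constructive and uses no prior bound on the
size or the curvature of $U$. It needs no finite elements, quadrature or infinite
determinants. We make no claim about numerical efficiency.

\subsection{Resonances}
Let $U\subset\R^2$ be bounded and open with $\partial U\in\mathcal C^2$, so that
near each boundary point $U$ is the region on one side of a $\mathcal C^2$ graph.
Neither $U$ nor its exterior $E:=\R^2\setminus\overline U$ has to be connected.
We write $B_r(x)$ for an open disc, $B_r:=B_r(0)$ and $\C^-:=\{\im k<0\}$.

Let $k\in\C^-$ and $\overline U\subset B_R$. The inner Dirichlet-to-Neumann (DtN)
map is $\Min(k)\phi:=\partial_ru|_{\partial B_R}$, where
$u\in H^1(B_R\setminus\overline U)$ solves
\begin{equation}\label{eq:bvp}
(-\Delta-k^2)u=0\ \text{ in }B_R\setminus\overline U,\qquad
u=0\ \text{ on }\partial U,
\end{equation}
and $u=\phi$ on $\partial B_R$. The solution is unique because
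$k^2\notin[0,\infty)$. In the basis $\{e^{\ii m\theta}\}_{m\in\Z}$, the outer DtN
map is
\[
\Mout(k):=\operatorname{diag}\biggl(-k\,
\frac{(H^{(1)}_{|m|})'(kR)}{H^{(1)}_{|m|}(kR)}\biggr),
\]
where the Hankel functions are continued to $\C^-$ across the positive real axis.
For a given $k$ we choose $R$ so that no denominator vanishes, which excludes at
most countably many radii.

\begin{de}[Resonance, \cite{BMR}]\label{def:res}
The set $\Res(U)$ of \emph{resonances} consists of those $k\in\C^-$ for which
$\ker(\Min(k)+\Mout(k))\neq\{0\}$.
\end{de}

Proposition \ref{prop:res} will show that the choice of $R$ does not matter and
that $\Res(U)$ is closed in $\C$.

\subsection{The Solvability Complexity Index}
We use the language of \cite{Hansen,BCHNS}. A \emph{computational problem}
$(\Omega,\Lambda,\Xi,\mathcal M)$ consists of a set $\Omega$ of inputs, a set
$\Lambda$ of functions on $\Omega$, and a map $\Xi$ from $\Omega$ to a metric
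space $\mathcal M$. An \emph{arithmetic algorithm} $\Gamma:\Omega\to\mathcal M$
reads finitely many values $\lambda(U)$, $\lambda\in\Lambda$, and obtains
$\Gamma(U)$ from them by finitely many arithmetic operations and comparisons. Any
other input with these same values is treated identically. The problem has
\emph{Solvability Complexity Index} ($\SCI$) one if $\Xi$ is the pointwise limit
of a sequence of arithmetic algorithms, but is not itself such an algorithm.

\subsection{Setting of the problem and main result}
As in \cite{BMR}, we take
\begin{align*}
\Omega&:=\{U\subset\R^2\mid U\text{ is non-empty, open and bounded, }
\partial U\in\mathcal C^2\},\\
\Lambda&:=\{U\mapsto\chi_U(x)\mid x\in\R^2\},
\end{align*}
and $\Xi:=\Res$. The space $\mathrm{cl}(\C)$ of non-empty closed subsets of $\C$
carries the Attouch--Wets metric
\[
d_{\mathrm{AW}}(S,T):=\sum_{j=1}^\infty2^{-j}
\min\Bigl\{1,\ \sup_{|z|<j}|\dist(z,S)-\dist(z,T)|\Bigr\}.
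\]
That $\Res(U)\neq\emptyset$ is part of the formulation in \cite{BMR}; in our
convergence proof it serves only to make $d_{\mathrm{AW}}$ meaningful. We also
keep the convention of that paper that values of Bessel and Hankel functions are
available to the algorithm (see Remark \ref{rem:special}).

\begin{theorem}[\cite{BMR}]\label{th:main}
There are arithmetic algorithms $\Gamma_n$, $n\in\N$, such that
$d_{\mathrm{AW}}(\Gamma_n(U),\Res(U))\to0$ for every $U\in\Omega$. Moreover,
\[
\SCI\bigl(\Omega,\Lambda,\Res(\cdot),(\mathrm{cl}(\C),d_{\mathrm{AW}})\bigr)=1.
\]
\end{theorem}

The idea is that $k$ is a resonance precisely when some non-zero source in
$\overline U$ radiates a wave that vanishes in $U$. We look for this source among
combinations of uniform measures on small circles around lattice points. The mean
value property gives the resulting matrix exactly, and Poincar\'e's inequality
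shows that there are enough circles.

\subsection{Discussion}
The proof in \cite{BMR} truncates the DtN maps in a Schatten norm, approximates
their matrix elements by finite elements and quadrature, and thresholds a
perturbation determinant. An additional loop searches for a disc containing $U$.
R\"osler and Stepanenko \cite{RS} treat rough obstacles, which we do not consider.
They combine finite elements with Mosco convergence, Gohberg--Sigal theory and a
routine for locating zeros of analytic functions. In the present proof the only
approximation is one orthogonal projection, and the algorithm involves no
artificial boundary. We also check that the outputs cannot accumulate on the real
axis. The metric $d_{\mathrm{AW}}$ requires this, and it does not follow from
convergence on compact subsets of $\C^-$.

The ingredients have been used before. Our operator $A(k)$ is, up to the Riesz
isomorphism, the Newton potential operator of Caetano et al.\ \cite{Caetano}. For
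real $k$ they relate it to the scattering problem and prove that it is Fredholm by
comparison with $k=\ii$, as we shall; see also \cite{CW}. Our matrix is of the
kind introduced by Foldy \cite{Foldy} for point scatterers. The derivation of such
models by a Galerkin method, with one density per particle, appears in work of
Kachanovska \cite{Kach} and Kachanovska and Savchuk \cite{KS}. That many small
obstacles can act as a solid one is a theme of Rauch and Taylor \cite{RT}. A
Galerkin method for the resonances of an obstacle with parametrized boundary is
analyzed in \cite{MS}. Finally, thresholding singular values is standard in the
$\SCI$ literature \cite{Hansen,BCHNS}, and we borrow from \cite{BMR} the device of
accepting a lattice point only after testing its neighbors.

\medskip
\noindent\emph{Organization of the paper.}
Section \ref{sec:formula} describes $\Res(U)$ as the zero set of a function $s$.
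Section \ref{sec:matrix} compares $s$ with a function $s_n$ given by a finite
matrix, and Section \ref{sec:alg} contains the algorithm and the proof of Theorem
\ref{th:main}.

\section{A formula for the resonances}\label{sec:formula}

Fix $U\in\Omega$. Constants $C,c>0$ may depend on $U$ and are never used by the
algorithm. Let $\langle\cdot,\cdot\rangle$ be the duality pairing that extends
$\int u\overline v\,dx$. We equip $H^{-1}(\R^2)$ with the inner product and norm
\[
(f,g):=\langle(1-\Delta)^{-1}f,g\rangle,\qquad\|f\|:=(f,f)^{1/2},
\]
so that $1-\Delta:H^1(\R^2)\to H^{-1}(\R^2)$ is unitary. Let $P$ be the orthogonal
projection onto the space of sources
\[
V:=\{f\in H^{-1}(\R^2)\mid\supp f\subset\overline U\}.
\]
Since $V$ is the annihilator of $C_c^\infty(E)$ and $\partial U$ is $\mathcal C^2$,
we have
\begin{equation}\label{eq:perp}
V^\perp=(1-\Delta)H^1_0(E),\qquad
H^1_0(E)=\{u\in H^1(\R^2)\mid u=0\text{ in }U\}.
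\end{equation}

\subsection{The potential operator}
The slit plane
\[
D:=\bigl\{k\neq0\bigm|-\tfrac{5\pi}4<\arg k<\tfrac{3\pi}4\bigr\}
\]
contains $\overline{\C^-}\setminus\{0\}$ and the positive imaginary axis. For
$k\in D$, with this choice of argument, let $G_k(x):=\frac\ii4H^{(1)}_0(k|x|)$.
Recall that $(-\Delta-k^2)G_k=\delta_0$, and that convolution with $G_{\ii\kappa}$
is $(\kappa^2-\Delta)^{-1}$ for $\kappa>0$.

\begin{lemma}\label{lem:A}
There is an analytic family of bounded operators $Q(k):V\to L^2(\R^2)$, $k\in D$,
such that $A(k):=I+PQ(k):V\to V$ has the following properties.
\begin{enumerate}[(i)]
\item For $f,g\in V$ one has $G_k*f\in H^1_{\mathrm{loc}}(\R^2)$ and
$(A(k)f,g)=\langle G_k*f,g\rangle$. Moreover, $A(k)f=0$ if and only if $G_k*f=0$
in $U$.
\item $PQ(k)$ is compact, and $A(k)^{-1}$ is meromorphic in $D$.
\item There is $\delta>0$ such that $\re(A(k)f,f)\geq\frac12\|f\|^2$ for all
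$f\in V$ and all $k\in D$ with $|k|<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series for $H^{(1)}_0$ \cite[\S10.8]{DLMF} has the form
\begin{equation}\label{eq:series}
\begin{aligned}
G_k(x)&=b_0-\tfrac1{2\pi}\log|x|-\tfrac1{2\pi}\log k+r_k(x),\\
r_k(x)&=\sum_{j\geq1}k^{2j}|x|^{2j}\bigl(a_j\log|x|+a_j\log k+b_j\bigr),
\end{aligned}
\end{equation}
where $\sum a_jz^j$ and $\sum b_jz^j$ are entire. Choose
$\psi\in C_c^\infty(\R^2)$ equal to $1$ near $\overline U-\overline U$. For
$f\in V$, multiplying a kernel by $\psi$ then leaves its convolution with $f$
unchanged near $\overline U$.

For $j\geq1$, the functions $\psi|x|^{2j}$ and $\psi|x|^{2j}\log|x|$ have norm at
most $C^j$ in $W^{3,1}(\R^2)$, the worst singularity of a third derivative being
$|x|^{-1}$. Hence $\psi r_k$ and $F_k:=\psi(G_k-G_\ii)$ are analytic
$W^{3,1}$-valued functions of $k\in D$, and $\psi r_k\to0$ in $W^{3,1}$ as
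$k\to0$. Every $F\in W^{3,1}$ satisfies
$|\widehat F(\xi)|\leq C\|F\|_{W^{3,1}}(1+|\xi|)^{-3}$, so that
\begin{equation}\label{eq:mult}
\|(1-\Delta)(F*f)\|_{L^2}\leq C\|F\|_{W^{3,1}}\|f\|.
\end{equation}
Thus $Q(k)f:=(1-\Delta)(F_k*f)$ defines an analytic family of bounded operators.

(i) The function $v:=G_\ii*f+F_k*f$ belongs to $H^1(\R^2)$ and agrees with $G_k*f$
near $\overline U$, while $G_k*f$ is smooth in $E$. Since $A(k)f=P(1-\Delta)v$, we
have $(A(k)f,g)=\langle v,g\rangle$. By \eqref{eq:perp}, $A(k)f=0$ if and only if
$v=0$ in $U$.

(ii) The functions $Q(k)f$ with $\|f\|\leq1$ are bounded in $L^2$ and supported in
a fixed disc, so they form a precompact set in $H^{-1}$ by Rellich's theorem. The
analytic Fredholm theorem \cite[Th.~VI.14]{ReedSimon} says that if $K$ is an
analytic family of compact operators on a connected open set, and $I+K$ is
invertible at one point, then $(I+K)^{-1}$ is meromorphic. It applies because
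$A(\ii)=I$.

(iii) By \eqref{eq:series}, $G_k=G_{\ii|k|}+\ii\gamma+(r_k-r_{\ii|k|})$ with a real
constant $\gamma=\gamma(k)$. Insert this into $\langle G_k*f,f\rangle$. For
$|k|\leq1$ the first term contributes
$\langle(|k|^2-\Delta)^{-1}f,f\rangle\geq\|f\|^2$. The second contributes the
purely imaginary number $\ii\gamma|\langle f,1\rangle|^2$. By \eqref{eq:mult}, the
third contributes at most $C\|\psi(r_k-r_{\ii|k|})\|_{W^{3,1}}\|f\|^2$ in modulus,
which is $o(1)\|f\|^2$ as $k\to0$.
\end{proof}

\subsection{Resonances as zeros}
For $k\in D$ define
\[
s(k):=\inf\{\|A(k)f\|\mid f\in V,\ \|f\|=1\}.
\]
This function is locally Lipschitz, since $|s(k)-s(k')|\leq\|A(k)-A(k')\|$. By the
Fredholm alternative, $s(k)=0$ if $A(k)$ has a non-trivial kernel, and
$s(k)=\|A(k)^{-1}\|^{-1}$ otherwise.

\begin{prop}\label{prop:res}
One has $\Res(U)=\{k\in\C^-\mid s(k)=0\}$, and this set is closed in $\C$.
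\end{prop}

\begin{proof}
Let $k\in\C^-$. If $u$ solves the Helmholtz equation $(-\Delta-k^2)u=0$ in an
annulus $R'<|x|<R$, its angular Fourier coefficients $u_m(r)$ are linear
combinations of the independent functions $J_{|m|}(kr)$ and $H^{(1)}_{|m|}(kr)$.
Call $u$ \emph{outgoing} if each $u_m$ is a multiple of $H^{(1)}_{|m|}(kr)$. As
$u_m$ is determined by $u_m(R)$ and $u_m'(R)$, Definition \ref{def:res} says
exactly that \eqref{eq:bvp} has a non-zero outgoing solution.

For every $f\in V$ the function $G_k*f$ is outgoing. Indeed, by Graf's addition
theorem \cite[\S10.23(ii)]{DLMF}, the $m$-th Fourier coefficient of
$G_k(\cdot-y)$ on a circle $|x|=r>|y|$ is
$\frac\ii4H^{(1)}_{|m|}(kr)J_{|m|}(k|y|)e^{-\ii m\arg y}$, and we can apply $f$ in
the variable $y$.

Suppose that $A(k)f=0$ with $f\neq0$. Then $u:=G_k*f$ vanishes in $U$ by Lemma
\ref{lem:A}(i), so it is an outgoing solution of \eqref{eq:bvp}. It is non-zero in
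$B_R$ because $(-\Delta-k^2)u=f$.

Conversely, let $u$ be a non-zero outgoing solution of \eqref{eq:bvp}, extended by
zero to an element of $H^1(B_R)$. The distribution $f:=(-\Delta-k^2)u$ on $B_R$ is
supported in $\partial U$, so $f\in V$. The difference $u-G_k*f$ solves the
Helmholtz equation in all of $B_R$, so its Fourier coefficients are multiples of
$J_{|m|}(kr)$. It is also outgoing, and therefore zero. Hence $f\neq0$ and
$G_k*f=0$ in $U$, that is, $A(k)f=0$.

Finally, by Lemma \ref{lem:A}(ii) and (iii), the zeros of $s$ accumulate neither in
$D$ nor at $0$. So $\Res(U)$ has no accumulation point in $\C$.
\end{proof}

\section{Matrix elements of the potential operator}\label{sec:matrix}

For $n\in\N$ put $h:=8^{-n}$ and
\begin{align*}
L_n&:=\{x\in h\Z^2\mid|x|\leq n\},\\
X_n&:=\{x\in L_n\mid\chi_U(y)=1\text{ for all }y\in h\Z^2\cap B_{3h}(x)\}.
\end{align*}
For $k\in D$ define a matrix $M_n(k)$, indexed by $x,y\in X_n$, by
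\begin{equation}\label{eq:M}
M_n(k)_{xy}:=\frac\ii4
\begin{cases}
J_0(kh/4)^2\,H^{(1)}_0(k|x-y|),&x\neq y,\\[1mm]
J_0(kh/4)\,H^{(1)}_0(kh/4),&x=y.
\end{cases}
\end{equation}
We shall see that $M_n(\ii)$ is positive definite. Define $s_n(k)\geq0$ by
\begin{equation}\label{eq:sn}
s_n(k)^2:=\min_{0\neq\alpha\in\C^{X_n}}
\frac{\alpha^*M_n(k)^*M_n(\ii)^{-1}M_n(k)\alpha}{\alpha^*M_n(\ii)\alpha},
\end{equation}
with $s_n(k):=+\infty$ if $X_n$ is empty. The aim of this section is the following
comparison.

\begin{prop}\label{prop:compare}
Let $Z\subset D$ be compact. There is $C>0$ such that, for all large $n$ and all
$k\in Z$,
\begin{equation}\label{eq:compare}
s(k)\leq s_n(k)+Ch^{1/2},\qquad s_n(k)\leq C\bigl(s(k)+h^{1/2}\bigr).
\end{equation}
Moreover, for all large $n$ one has $s_n\geq\frac12$ on $\{k\in D\mid|k|<\delta\}$.
\end{prop}

\subsection{Approximation by circles}
Let $\sigma_x$ be the uniform probability measure on the circle
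$\partial B_{h/4}(x)$. It belongs to $H^{-1}(\R^2)$ by the trace theorem. Let $P_n$
be the orthogonal projection onto
$V_n:=\operatorname{span}\{\sigma_x\mid x\in X_n\}$.

\begin{lemma}\label{lem:geometry}
For all large $n$, one has $V_n\subset V$, and the discs $B_{5h}(x)$, $x\in X_n$,
cover $U$.
\end{lemma}

\begin{proof}
A compact $\mathcal C^2$ boundary has interior and exterior tangent discs of a
uniform radius. So, for large $n$, the set $E$ is a union of open discs of radius
$h$, the set $U$ is a union of open discs of radius $4h$, and $U\subset B_n$. Note
that every open disc of radius $h$ meets $h\Z^2$.

Let $x\in X_n$. A point of $E\cap\supp\sigma_x$ would lie in a disc of radius $h$
inside $E$. This disc would contain a lattice point of $B_{3h}(x)$, contrary to the
definition of $X_n$. Hence $\sigma_x\in V$.

Any $z\in U$ lies in a disc $B_{4h}(z')\subset U$. Choose $x\in h\Z^2\cap B_h(z')$.
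Then $B_{3h}(x)\subset U$, so $x\in X_n$, and $|z-x|<5h$.
\end{proof}

\begin{lemma}\label{lem:approx}
There is $C>0$ such that, for all large $n$ and all $\phi\in L^2(\R^2)$,
\[
\|(I-P_n)P\phi\|\leq Ch^{1/2}\|\phi\|_{L^2}.
\]
\end{lemma}

\begin{proof}
We argue by duality. Put $g:=(I-P_n)P\phi$ and $u:=(1-\Delta)^{-1}g$. Then
\[
\|u\|_{H^1}=\|g\|,\qquad\|g\|^2=\langle P\phi,u\rangle,\qquad
\int u\,d\sigma_x=(g,\sigma_x)=0\quad(x\in X_n).
\]
Functions $v\in H^1(B_5)$ with mean zero on $\partial B_{1/4}$ satisfy Poincar\'e's
inequality $\|v\|_{L^2(B_5)}\leq C\|\nabla v\|_{L^2(B_5)}$. Rescale it to each disc
$B_{5h}(x)$, $x\in X_n$, and sum the squares. These discs cover $U$ with bounded
overlap, so
\begin{equation}\label{eq:bulk}
\|u\|_{L^2(U)}\leq Ch\|g\|.
\end{equation}
Let $N$ be a $\mathcal C^1$ vector field on $\overline U$ extending the outer unit
normal $\nu$ of $U$. The divergence theorem for $|u|^2N$ gives
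\begin{equation}\label{eq:trace}
\|u\|_{L^2(\partial U)}^2\leq C\|u\|_{L^2(U)}\|u\|_{H^1(U)}\leq Ch\|g\|^2.
\end{equation}

By \eqref{eq:perp}, $P\phi=\phi-(1-\Delta)w$ for some $w\in H^1_0(E)$. Since
$P\phi$ vanishes in $E$, we have $(1-\Delta)w=\phi$ there. On an open set with
bounded $\mathcal C^2$ boundary, the solution of this Dirichlet problem satisfies
$\|w\|_{H^2(E)}\leq C\|\phi\|_{L^2(E)}$ \cite[Th.~9.25]{Brezis}. In particular, its
normal derivative from the side of $E$ obeys
$\|\partial_\nu w\|_{L^2(\partial U)}\leq C\|\phi\|_{L^2}$. Green's formula in $E$
now gives
\begin{align*}
\|g\|^2=\langle P\phi,u\rangle
&=\int_{\R^2}\phi\overline u\,dx
 -\int_E(\nabla w\cdot\nabla\overline u+w\overline u)\,dx\\
&=\int_U\phi\overline u\,dx+\int_{\partial U}(\partial_\nu w)\overline u\,dS.
\end{align*}
By \eqref{eq:bulk} and \eqref{eq:trace}, this is at most
$Ch^{1/2}\|\phi\|_{L^2}\|g\|$.
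\end{proof}

\subsection{The matrix elements}

\begin{lemma}\label{lem:entries}
For every $n$, one has $M_n(k)_{xy}=\langle G_k*\sigma_y,\sigma_x\rangle$, and
$M_n(\ii)$ is positive definite. If $\{0\}\neq V_n\subset V$, then
\begin{equation}\label{eq:galerkin}
s_n(k)=\min\{\|P_nA(k)f\|\mid f\in V_n,\ \|f\|=1\}.
\end{equation}
\end{lemma}

\begin{proof}
If $v$ solves the Helmholtz equation near $\overline{B_{h/4}(x)}$, its mean over
$\partial B_r(x)$ is a regular radial solution, and so equals $J_0(kr)v(x)$. Thus
$\int v\,d\sigma_x=J_0(kh/4)v(x)$. It follows that
\[
(G_k*\sigma_y)(z)=J_0(kh/4)\,G_k(z-y)
\]
for $|z-y|>h/4$, and also for $|z-y|=h/4$ because single layer potentials are
continuous. Integrate this against $\sigma_x$. For $x=y$ the integrand is constant,
and for $x\neq y$ the mean value property applies again. The result is
\eqref{eq:M}. In particular, $M_n(\ii)_{xy}=(\sigma_y,\sigma_x)$ is the Gram matrix
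of a linearly independent family.

Now let $V_n\subset V$ and $f=\sum_y\alpha_y\sigma_y$. Then
$\|f\|^2=\alpha^*M_n(\ii)\alpha$. By Lemma \ref{lem:A}(i),
$P_nA(k)f=\sum_y\beta_y\sigma_y$ with $M_n(\ii)\beta=M_n(k)\alpha$. Hence
$\|P_nA(k)f\|^2=\beta^*M_n(\ii)\beta$ is the numerator in \eqref{eq:sn}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Take $n$ large, so that \eqref{eq:galerkin} holds by Lemma \ref{lem:geometry}. Let
$k\in Z$ and omit $k$ from the notation. Since $A-I=PQ$, Lemma \ref{lem:approx}
gives
\[
\varepsilon:=\|(I-P_n)(A-I)\|\leq Ch^{1/2},
\]
uniformly on $Z$. If $f\in V_n$ is a unit vector, then
$(I-P_n)Af=(I-P_n)(A-I)f$, so $s\leq\|Af\|\leq\|P_nAf\|+\varepsilon$. This proves
the first inequality.

If $f\in V$ is a unit vector, then $\|(I-P_n)f\|\leq\|Af\|+\varepsilon$. Since
$s_n\|P_nf\|\leq\|AP_nf\|$ and $s_n\leq\|A\|$, we obtain
\begin{align*}
s_n\leq s_n\|P_nf\|+s_n\|(I-P_n)f\|
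&\leq\|Af\|+2\|A\|\,\|(I-P_n)f\|\\
&\leq C(\|Af\|+\varepsilon).
\end{align*}
Taking the infimum over $f$ proves the second inequality.

Finally, let $k\in D$ with $|k|<\delta$. For unit vectors $f\in V_n$, Lemma
\ref{lem:A}(iii) gives $\|P_nA(k)f\|\geq\re(A(k)f,f)\geq\frac12$.
\end{proof}

\section{The algorithm}\label{sec:alg}

\subsection{Definition of the algorithm}
Identify $\R^2$ with $\C$, so that $L_n$ also serves as a grid of frequencies, and
set
\begin{equation}\label{eq:Gamma}
\Gamma_n(U):=\bigl\{k\in L_n\bigm|\im k\leq-\tfrac1n,\ s_n(k)\leq2^{-n}\bigr\}
\cup\{-\ii n\}.
\end{equation}
The extra point only keeps the output non-empty.

This is an arithmetic algorithm. The set $X_n$ is read off from the values of
$\chi_U$ on the finite set $h\Z^2\cap B_{n+3h}$, which does not depend on $U$. By
\eqref{eq:sn}, one has $s_n(k)>2^{-n}$ exactly when the Hermitian matrix
\[
M_n(k)^*M_n(\ii)^{-1}M_n(k)-4^{-n}M_n(\ii)
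\]
is positive definite, and this is decided by the signs of its leading principal
minors.

\begin{remark}[Special functions]\label{rem:special}
Exact values in \eqref{eq:M} are not essential. The entries can be computed to any
prescribed accuracy from their series, and hence so can $s_n(k)$, which is the
smallest singular value of $M_n(\ii)^{-1/2}M_n(k)M_n(\ii)^{-1/2}$. The proof below
still works if $s_n(k)$ in \eqref{eq:Gamma} is replaced by a rational approximation
with error at most $h$.
\end{remark}

\subsection{Proof of Theorem \ref{th:main}}
Fix $U\in\Omega$ and note that $h^{1/2}=o(2^{-n})$.

\smallskip
\emph{Step 1: every resonance is approximated.}
Let $k_0\in\Res(U)$ and choose $k_n\in h\Z^2$ with $|k_n-k_0|<h$. For large $n$ we
have $k_n\in L_n$ and $\im k_n\leq-1/n$. By Proposition \ref{prop:res},
$s(k_0)=0$, so $s(k_n)\leq Ch$. Then \eqref{eq:compare} gives
$s_n(k_n)\leq Ch^{1/2}$. Hence $k_n\in\Gamma_n(U)$ for all large $n$.

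\smallskip
\emph{Step 2: every limit point is a resonance.}
Suppose that $k_n\in\Gamma_n(U)$ and $k_n\to k_0\in\C$ along a subsequence. For
large $n$ in this subsequence $k_n\neq-\ii n$, so $\im k_n\leq-1/n$ and
$s_n(k_n)\leq2^{-n}$. The last assertion of Proposition \ref{prop:compare} shows
that $k_0\neq0$. Thus $k_0\in D$, and \eqref{eq:compare} yields
\begin{equation}\label{eq:small}
s(k_n)\leq C2^{-n}.
\end{equation}
By Lemma \ref{lem:A}(ii), $A(k)^{-1}$ has at worst a pole at $k_0$. So
$s(k)\geq c|k-k_0|^p$ near $k_0$ for some $p\geq0$. If $k_0$ were real, we would
have $|k_n-k_0|\geq1/n$ and hence $s(k_n)\geq cn^{-p}$, contradicting
\eqref{eq:small}. Therefore $k_0\in\C^-$. By \eqref{eq:small} and continuity,
$s(k_0)=0$, so $k_0\in\Res(U)$.

\smallskip
\emph{Step 3: convergence in $d_{\mathrm{AW}}$.}
For each $z\in\C$ we have
\[
\limsup_{n\to\infty}\dist(z,\Gamma_n(U))\leq\dist(z,\Res(U))
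\leq\liminf_{n\to\infty}\dist(z,\Gamma_n(U)).
\]
The first inequality follows from Step 1. The second follows from Step 2, applied
to points of $\Gamma_n(U)$ nearest to $z$. Distance functions are $1$-Lipschitz, so
the convergence is uniform on bounded sets. Hence
$d_{\mathrm{AW}}(\Gamma_n(U),\Res(U))\to0$.

\smallskip
\emph{Step 4: the limit is necessary.}
Suppose that $\Res$ were an arithmetic algorithm. On the input $B_1$ it tests
finitely many points, and $B_t$ gives the same answers if $t<1$ is close enough to
$1$. By scaling,
\[
\Res(B_1)=\Res(B_t)=t^{-1}\Res(B_1).
\]
The function $H^{(1)}_2$ has a zero $k\in\C^-$ \cite[\S10.21(ix)]{DLMF}, and the
outgoing solution $H^{(1)}_2(kr)e^{2\ii\theta}$ shows that $k\in\Res(B_1)$. Then
$t^jk\in\Res(B_1)$ for all $j\in\N$. This is impossible, because $\Res(B_1)$ is
closed and does not contain $0$. So the $\SCI$ equals one.\qed

\end{document}
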